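\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\swapnumbers
\newtheorem{lem}{Lemma}[section]

\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cI{\mathcal I}
\def\cD{\mathcal D}
\def\bC{\mathbb C}
\def\bS{\mathbf S}
\def\bL{\mathbf\Lambda}
\def\tC{\tilde C}
\def\hP{\hat P}
\def\sym{\mathrm{Sym}}
\def\Pf{\mathrm{Pf}}
\def\lra{\longrightarrow}
\def\Lotimes{\otimes^{\mathbf L}}

\begin{document}

\title{A Schottky--Jung theorem for Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donagi showed that the Prym varieties of two orthogonal double covers of a
curve satisfy a relation between second order theta constants. We prove that
this relation defines the locus of such pairs scheme-theoretically near every
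curve of genus $g\geq 11$ and Clifford index at least $3$, and near a general
curve of genus $g\geq 7$. For the same curves we prove a scheme-theoretical
Prym analogue of Green's theorem on the tangent cones to the theta divisor,
and we determine the second order theta divisors which contain the stable
singular locus, for a general twist.
\end{abstract}

\begin{center}
{\Large \sc Introduction}
\end{center}

Let $C$ be a smooth complex curve of genus $g=p+1$ and let $\eta$ be a line
bundle of order $2$ on $C$. We denote by $\pi:\tC\to C$ the associated \'etale
double cover and by $(P,\Xi)$ its Prym variety, of dimension $p$. For $\tau$ in
the Siegel space $\mathbb H_p$ and $\epsilon\in\{0,1\}^{p-1}$, put
$$
u_\epsilon(\tau,z)=\theta\begin{bmatrix}0&\epsilon\\1&0\end{bmatrix}(2\tau,2z),
\qquad
\beta(\tau)=\big(u_\epsilon(\tau,0)\big)_\epsilon\in\mathbb P^{2^{p-1}-1}.
$$
The Schottky--Jung relations say that the value of $\beta$ at a Jacobian is
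the vector of second order theta constants of one of its Prym varieties. By
the theorems of van Geemen \cite{vG} and Donagi \cite{Do1}, the Jacobians form
an irreducible component of the locus defined by these relations.

The values of $\beta$ at Prym varieties are also constrained. Let
$\eta_1\neq\eta_2$ be two points of order $2$ on $JC$ with trivial Weil
pairing. Donagi \cite{Do2} (see also \cite{vGP}) found that suitably
normalized period matrices $\tau_1,\tau_2$ of the two Prym varieties define a
point of the analytic subspace
$$
\cD_p:=\{(\tau_1,\tau_2)\in\mathbb H_p\times\mathbb H_p\ |\
\beta(\tau_1)=\beta(\tau_2)\}.
$$
The normalization is recalled in Section 5.1. Our main result is a local
converse (Section 5).

\begin{thmi}\label{thm1}
Assume that $C$ has Clifford index $\geq 3$ and genus $g\geq 11$, or that $C$
is general of genus $g\geq 7$. Then the Prym period maps identify the
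Kuranishi space of $C$ with the germ of $\cD_p$ at $(\tau_1,\tau_2)$. In
particular, for every $p\geq 6$, these pairs of Prym varieties are dense in a
generically reduced irreducible component of $\cD_p$.
\end{thmi}

Thus, near each of these covers, Prym varieties are characterized by explicit
equations in theta constants. The range $p\geq 6$ is exactly the one in which
Prym varieties are not dense in $\mathcal A_p$. Two other approaches to the
Schottky problem for Prym varieties are known to us. Debarre \cite{De3} showed
that they form a component of an Andreotti--Mayer locus, and Grushevsky and
Krichever \cite{GK} characterized them by a pair of quadrisecant planes.

\bigskip
Theorem \ref{thm1} comes from a study of the singularities of $\Xi$. We view
$P$ as the variety of line bundles $L$ on $\tC$ with norm $\omega_C$ and
$h^0(L)$ even, and we consider the stable singular locus
$$
V:=\{L\in P\ |\ h^0(L)\geq 4\}
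$$
with its Pfaffian scheme structure. Let $\xi$ be the theta function of $P$ and
let $T$ be the tangent space, so that $T^*=H^0(C,\omega\eta)$. An element
$Q\in\sym^2T$ is both a first order deformation of $(P,\Xi)$ and a second
order differential operator. Since $\xi$ and its first derivatives vanish on
$V$, the function $Q\xi$ defines a section of $\cO_V(\Xi)$. We prove
(Section 4)

\begin{thmi}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the differential of the Prym map
and the map $Q\mapsto Q\xi$ form an exact sequence
$$
0\lra H^1(C,T_C)\lra\sym^2T\lra H^0(V,\cO_V(\Xi)).
$$
In particular, whenever $V$ is reduced, the tangent cones to $\Xi$ at its
stable double points span the space of quadrics containing the Prym-canonical
curve.
\end{thmi}

For Jacobians the corresponding statement is Green's theorem on quadrics of
rank $4$ \cite{G}. For a general double cover it is due to Debarre \cite{De2}.

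Let $\hP=\mathrm{Pic}^0(P)$. For $a\in\hP$ we denote by $\xi_a$ a generator of
$H^0(P,\cO(\Xi)\otimes a)$. Let $\Sigma\subset\hP\cong P$ be the difference
surface of the Abel--Prym curve.

\begin{thmi}\label{thm3}
Under the assumptions of Theorem \ref{thm1},
\begin{enumerate}
\item $V$ has pure dimension $p-6$;
\item for every $\alpha\in\hP\setminus\Sigma$, the space
$H^0(P,\cI_V(2\Xi)\otimes\alpha)$ has dimension $2p^2-4p+1$ and is spanned by
the products $\xi_{a\alpha}\,\xi_{a^{-1}}$, $a\in\Sigma$.
\end{enumerate}
\end{thmi}

For general covers, statement 1 is due to Welters \cite{W}. For $g\geq 11$ it
is close to Debarre's study of non-tetragonal covers \cite{De1}; we give a
full proof and claim no priority for it. Statement 2 is what we need for
Theorem \ref{thm1}. We use it through a principle which appears in Theorem 2
of Izadi and Pauly \cite{IP}: the Hessians of theta functions on a Prym
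variety can be read off from their restrictions to a difference surface. The
surface $\Sigma$ also plays a central role in \cite{I}.

The proofs of Theorems \ref{thm2} and \ref{thm3} rest on the derived tensor
square of the Picard sheaf of $P$ (Section 2). Locally this square describes
the ideal of $V$. Globally it is the Fourier transform of a line bundle on
$\tC\times\tC$, so its cohomology can be computed. The Fourier transform was
applied to Abel--Prym curves in \cite{N} and \cite{CLV}. The idea of proving
Green's theorem by deforming the theta divisor is that of Smith and Varley
\cite{SV}.

Our results have two limitations. We do not describe the other components of
$\cD_p$, and we do not settle the analogous global question for Jacobians, the
Schottky--Jung conjecture. Also, we do not prove that $V$ is reduced for all
the curves considered. Reducedness is used only in the last sentence of
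Theorem \ref{thm2}.

\section{Preliminaries and notation}

From now on $C$ has Clifford index $\geq 3$. Hence $p\geq 6$ and $C$ has no
pencil of degree $\leq 4$. We write $\sigma$ for the involution of $\tC$.

\begin{lem}\label{normal}
The curve $\tC$ has no pencil of degree $\leq 4$. If $X$ is $C$ or $\tC$ and
$\gamma$ is a line bundle of order $2$ on $X$, then the multiplication map
$\sym^2H^0(\omega_X\gamma)\to H^0(\omega_X^2)$ is surjective.
\end{lem}

\begin{proof}
If $f$ is a non-constant function on $\tC$, the norm of $f-c$ is non-constant
for general $c\in\bC$ and has degree $\leq\deg f$. This gives the first
assertion. A curve of Clifford index $\leq 2$ without a pencil of degree
$\leq 4$ is a smooth plane sextic \cite{ELMS}, and so has genus $10$. The
genus of $\tC$ is odd, so $\tC$ has Clifford index $\geq 3$.

If $\omega_X\gamma$ were not very ample, we would have $\gamma=\cO(D-D')$ with
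$D,D'$ effective of degree $2$, and $2D\sim 2D'$ would give a pencil of degree
$\leq 4$. Finally, by \cite[Theorem 1]{GL}, a very ample line bundle of degree
$\geq 2g(X)+1-\mathrm{Cliff}(X)$ is normally generated.
\end{proof}

The codifferential of the Prym map is the multiplication map
$\sym^2H^0(\omega\eta)\to H^0(\omega^2)$ \cite{B}. We denote its kernel by
$I_2$. By the lemma, $H^1(T_C)$ injects into $\sym^2T$, with image $I_2^\perp$.

\bigskip
\noindent
{\em The Abel--Prym curve}
\bigskip

Choose a Poincar\'e bundle $\cL$ on $P\times\tC$ whose norm is the pull-back
of $\omega_C$. Its restrictions $\cL_x$ to $P\times\{x\}$ lie in $\hP$ and
satisfy $\cL_{\sigma x}=\cL_x^{-1}$. The map $i:x\mapsto\cL_x$ is an
Abel--Prym embedding. Under $\hP\cong P$, the bundle $\cL_x\cL_y$ corresponds
up to sign to $\cO(x+y-\sigma x-\sigma y)$. The surface $\Sigma$ is the image
of
$$
s:\sym^2\tC\lra\hP,\qquad x+y\longmapsto\cL_x\cL_y .
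$$
It is symmetric and contains the origin. Linearly equivalent effective
divisors of degree $4$ on $\tC$ are equal. It follows that $s$ is injective
over $\Sigma\setminus\{\cO\}$ and that $\Sigma$ contains no point of order
$2$.

\bigskip
\noindent
{\em The Picard sheaf}
\bigskip

Put $\cH=R^1pr_{P*}\cL$, so that $Rpr_{P*}\cL=\cH[-1]$. We use the following
facts (\cite{M1}, \cite{M2}, \cite{DP}, \cite[Prop.~7.9]{LS}). Near a point
$L\in P$ there is a resolution, compatible with Serre duality,
\begin{equation}\label{skew}
0\lra F^*\stackrel{\phi}{\lra}F\lra\cH\lra 0 .
\end{equation}
Here $F$ is free of rank $h^0(L)$ and $\phi$ is skew-symmetric and vanishes at
$L$. Such resolutions also exist in families of covers. The Pfaffian of $\phi$
is an equation of the reduced divisor $\Xi$, and the submaximal Pfaffians
generate $\cI_V$. The linear part of $\phi$ is the Prym--Petri map
\begin{equation}\label{petri}
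\Lambda^2H^0(L)\lra H^0(\omega\eta),\qquad
s_1\wedge s_2\longmapsto s_1\,\sigma^*s_2-s_2\,\sigma^*s_1 .
\end{equation}
The scheme $V$ is not empty and its components have dimension $\geq p-6$
\cite{DP}. For a general cover its dimension is $p-6$ \cite{W}.

Serre duality gives a pairing, locally equal to $\phi^{-1}$ modulo regular
functions,
\begin{equation}\label{pairing}
\Lambda^2\cH\lra\cO_\Xi(\Xi).
\end{equation}
Its image is $\cI_V\cdot\cO_\Xi(\Xi)$. On the open set $U=\Xi\setminus V$, the
sheaf $\cH$ is a vector bundle of rank $2$ and \eqref{pairing} is an
isomorphism.

For $x\in\tC$, the coboundary of $\cL\subset\cL(x)$ is a map $\cL_x\to\cH$. As
$x$ varies in a dense set, these maps generate $\cH$. Their exterior products
$$
n_{xy}:\cL_x\cL_y\lra\Lambda^2\cH
$$
therefore generate $\Lambda^2\cH$.

The kernel of \eqref{petri} contains a non-zero decomposable tensor if and
only if $L=\pi^*M(D)$ with $h^0(M)\geq 2$ and $D\geq 0$ \cite{M2}. We call
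such $L$ exceptional. Let $B\subset\Xi$ be the closed set of those $L$ which
are exceptional or satisfy $h^0(L)\geq 6$.

\begin{lem}[cf.~\cite{De1}]\label{bad}
If $g\geq 11$, then $\dim B\leq p-7$ and $\dim V\leq p-5$. At every point of
$V\setminus B$, the map \eqref{petri} has rank $\geq 5$.
\end{lem}

\begin{proof}
Let $L=\pi^*M(D)$ be exceptional and put $d=\deg M$. Then $Nm\,D$ belongs to
$|\omega M^{-2}|$. If $d\geq g-2$, then $\deg D\leq 2$, and these $L$ depend
on at most $2$ parameters.

Suppose $5\leq d\leq g-3$. Keem's theorem (\cite{K}, \cite[p.~200]{ACGH})
states that $\dim W^1_d\leq d-5$ in this range, for a curve of genus $\geq 11$
without a $g^1_4$. Moreover $r:=\dim|\omega M^{-2}|\leq g-d-3$. This is clear
if $r=0$. If $r>0$, then $\omega M^{-2}$ contributes to the Clifford index, so
$2g-2-2d-2r\geq 3$. Hence the exceptional locus has dimension $\leq g-8=p-7$.

If $L$ is not exceptional and $n=h^0(L)$, the kernel of \eqref{petri} meets
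the cone over the Grassmannian of $2$-planes only at $0$. So \eqref{petri} has
rank $\geq 2n-3$, and the locus $\{h^0=n\}$ has codimension $\geq 2n-3$ at
$L$. The lemma follows.
\end{proof}

\section{The square of the Picard sheaf}

In this section we assume that $V$ has codimension $\geq 5$ in $P$. The
transposition splits the derived tensor square on $P$ as
$$
\cH\Lotimes\cH=\bS\oplus\bL .
$$
In terms of \eqref{skew}, the summands are the complexes
$$
\bS=[\Lambda^2F^*\to F^*\otimes F\to\sym^2F],\qquad
\bL=[\sym^2F^*\to F^*\otimes F\to\Lambda^2F],
$$
placed in degrees $-2,-1,0$. We put $\cE=(\sym^2\cH)(-\Xi)$. On $U$ this is
the bundle of traceless endomorphisms of $\cH$.

\begin{lem}\label{tri}
There are exact triangles
$$
\cO_\Xi[1]\lra\bS\lra\cE(\Xi),\qquad\qquad\cE[1]\lra\bL\lra\Lambda^2\cH .
$$
Over $\cO_P$, the sheaves $\cE$ and $\Lambda^2\cH$ have projective dimension
at most $3$ and $5$ respectively.
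\end{lem}

\begin{proof}
The cohomology sheaves in degree $0$ are $\sym^2\cH$ and $\Lambda^2\cH$. Those
in degree $-2$ are torsion subsheaves of locally free sheaves, hence zero. The
sheaf $\mathcal Tor_1(\cH,\cH)$ is locally the kernel of
$F^*\otimes\cH\to F\otimes\cH$. Since $\cH$ has projective dimension $1$, this
kernel has depth $\geq 2$ along $V$. So it is the direct image of its
restriction to $U$.

On $U$ we have $\mathcal Tor_1(\cH,\cH)=(\cH\otimes\cH)(-\Xi)$, and the
transposition acts as minus the exchange of factors. Therefore $H^{-1}(\bS)$
and $H^{-1}(\bL)$ restrict to $\cO_U$ and $\cE|_U$. We get
$H^{-1}(\bS)=\cO_\Xi$, and the first triangle. It shows that $\cE$ has
projective dimension $\leq 3$, hence depth $\geq 5-3=2$ along $V$. Thus
$H^{-1}(\bL)=\cE$. This gives the second triangle and the last bound.
\end{proof}

Let $q:P\times\tC^2\to\tC^2$ be the projection and let $\cL_1,\cL_2$ be the
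two pull-backs of $\cL$. For a line bundle $\cM$ on $P$, the K\"unneth formula
gives
\begin{equation}\label{kun}
R\Gamma(P,\cH\Lotimes\cH\otimes\cM)=
R\Gamma\big(\tC^2,Rq_*(\cL_1\otimes\cL_2\otimes\cM)\big)[2].
\end{equation}

\begin{lem}\label{van}
For $i\leq 2$ and $\alpha\in\hP\setminus\Sigma$, we have
$$
H^i(\cE)=0,\qquad H^i(\cE(\Xi)\otimes\alpha)=0 .
$$
\end{lem}

\begin{proof}
For $\cM=\cO(-\Xi)$, the direct image in \eqref{kun} is concentrated in degree
$p$. So $\mathbb H^i(\bS\otimes\cM)=0$ for $i<p-2$. For $\cM=\alpha$, the
direct image is zero, because $\cL_x\cL_y\alpha$ is never trivial. In both
cases $H^j(\cO_\Xi\otimes\cM)=0$ for $j<p-1$. Since $p\geq 6$, the lemma
follows from the exact sequence
$$
\mathbb H^i(\bS\otimes\cM)\lra H^i(\cE(\Xi)\otimes\cM)\lra
H^{i+2}(\cO_\Xi\otimes\cM).\qedhere
$$
\end{proof}

\begin{lem}\label{sec}
For every $\alpha\in\hP$, the cohomology of $\bL(\Xi)\otimes\alpha$ lies in
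degrees $-2,-1,0$. If $\alpha\notin\Sigma$, it lies in degree $0$ and
$$
\mathbb H^0(\bL(\Xi)\otimes\alpha)=H^0((\Lambda^2\cH)(\Xi)\otimes\alpha).
$$
This space has dimension $2p^2-4p$. It is spanned by the sections
$n_{xy}\otimes\xi_{a\alpha}$, where $a=\cL_x\cL_y$ and $(x,y)$ runs over any
dense subset of $\tC^2$.
\end{lem}

\begin{proof}
For $\cM=\cO(\Xi)\otimes\alpha$, the direct image in \eqref{kun} is a line
bundle $\mathcal N$ on $\tC^2$. This proves the first assertion. The second
follows from Lemmas \ref{tri} and \ref{van}.

By Grothendieck--Riemann--Roch, $\mathrm{ch}(\cH)=2[\Xi]$. The second Adams
operation sends this class to $4[\Xi]$, so
$$
\mathrm{ch}(\bL)=\tfrac12\big(4[\Xi]^2-4[\Xi]\big),\qquad
\chi(\bL(\Xi))=2p(p-1)-2p .
$$

Finally, consider the product $\cL_x\cL_y\to\cH\Lotimes\cH$ of the two
coboundary maps. Under \eqref{kun}, it induces the map
$$
H^0(\cL_x\cL_y\otimes\cM)=\mathcal N_{(x,y)}\lra H^2(\tC^2,\mathcal N)
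$$
which is Serre dual to evaluation at $(x,y)$. The images of these maps span
$H^2(\tC^2,\mathcal N)$. It remains to project to the summand $\bL$.
\end{proof}

\begin{lem}\label{indec}
The complex $\bL$ has no idempotent endomorphism other than $0$ and $1$.
\end{lem}

\begin{proof}
Fix an origin in $P$ and let $M$ be the corresponding line bundle on $\tC$.
Then $\cH[-1]$ is the Fourier transform of $i_*M$. The transform is an
equivalence which takes convolutions to tensor products \cite{Mu}. The direct
image of $M\boxtimes M$ on $\sym^2\tC$ is the sum of two line bundles, the
eigensheaves of the transposition. For one of them, say $\mathcal G$, the
complex $\bL[-2]$ is the transform of $Rs_*\mathcal G$.

Outside the origin, $Rs_*\mathcal G$ is a torsion-free sheaf of rank one on
the integral surface $\Sigma$. So in any decomposition of $Rs_*\mathcal G$
into two summands, one summand is supported at the origin. The cohomology
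sheaves of its transform are vector bundles on $P$. They are also supported on
$\Xi$, as $\bL$ is. Hence this summand is zero.
\end{proof}

\section{Proof of theorem 3}

\subsection{The dimension of $V$}

By Welters' theorem we may suppose $g\geq 11$. By Lemma \ref{bad}, Section 2
applies, and we must exclude a component $Z\subset V$ of dimension $p-5$. We
will show that such a component would split $\bL$.

Let $L\in Z\setminus B$. The Zariski tangent space to $V$ at $L$ has dimension
$\leq p-5$. So $V$ is smooth and equal to $Z$ near $L$. The six entries of
$\phi\in\Lambda^2F$ then satisfy a linear relation whose value at $L$ spans
the kernel of \eqref{petri}. This value is not decomposable, that is, it is
not isotropic for the Pl\"ucker form. Hence there is a local analytic
orthonormal frame $e_1,\dots,e_6$ of $\Lambda^2F$ such that
$$
\phi=x_1e_1+\dots+x_5e_5,\qquad\cI_Z=(x_1,\dots,x_5).
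$$
The sheaf $\Lambda^2\cH$ is the quotient of $\Lambda^2F$ by
$\mathfrak{gl}(F)\cdot\phi$. Since
$\mathfrak{gl}_4=\bC\oplus\mathfrak{so}_6$, the relations are generated by
$\sum x_ke_k$, the $x_je_k-x_ke_j$ and the $x_ke_6$, for $j,k\leq 5$. Thus
$$
\Lambda^2\cH=\cO_Z\,e_6\ \oplus\ \cI_Z/(x_1^2+\dots+x_5^2).
$$

The projection $e$ onto the first summand is independent of all choices.
Indeed, this summand is the subsheaf of sections supported on $Z$. The
projection is restriction to $Z$, followed by orthogonal projection in
$\Lambda^2(\cH|_Z)$. Putting $e=0$ outside $Z$, we obtain an idempotent of
$\Lambda^2\cH$ on $P\setminus B$. By Lemmas \ref{bad} and \ref{tri}, the depth
of $\Lambda^2\cH$ along $B$ is at least $7-5=2$. Hence $e$ extends to $P$.

Let $\mathcal F$ be the Fourier transform of $\bL(\Xi)$. By Lemma \ref{sec},
it is locally a complex of vector bundles in degrees $-2,-1,0$, which is exact
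in negative degrees outside $\Sigma$. As $\Sigma$ has codimension
$p-2\geq 4$, the acyclicity lemma shows that $\mathcal F$ is a sheaf of
projective dimension $\leq 2$. In particular it has depth $\geq 2$ along
$\Sigma$.

By Lemmas \ref{tri} and \ref{van}, the restriction of $\mathcal F$ to
$\hP\setminus\Sigma$ is the zeroth Fourier transform of $(\Lambda^2\cH)(\Xi)$.
So $e$ acts on this restriction, and the action extends to an idempotent of
$\mathcal F$. For general $\alpha$, the sections
$n_{xy}\otimes\xi_{a\alpha}$ generate the fibre of
$(\Lambda^2\cH)(\Xi)\otimes\alpha$ at $L$. On this fibre, of dimension $6$,
the map $e$ has rank $1$. So the idempotent of $\mathcal F$ is neither $0$ nor
$1$. Since the Fourier transform is an equivalence, this contradicts Lemma
\ref{indec}. \qed

\subsection{Second order theta divisors containing $V$}

Now $V$ has codimension $6$, so $\Lambda^2\cH$ has depth $\geq 1$ along $V$ by
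Lemma \ref{tri}. Hence \eqref{pairing} is injective and identifies
$\Lambda^2\cH$ with $\cI_V\cdot\cO_\Xi(\Xi)$. We obtain an exact sequence
$$
0\lra\bC\,\xi\xi_\alpha\lra H^0(P,\cI_V(2\Xi)\otimes\alpha)\lra
H^0((\Lambda^2\cH)(\Xi)\otimes\alpha)\lra 0 .
$$
With Lemma \ref{sec}, this gives the dimension.

Let $(x,y)$ be general and $a=\cL_x\cL_y$. Then $n_{xy}$ is a non-zero section
of $\cO_\Xi(\Xi)\otimes a^{-1}$. Since $H^1(P,a^{-1})=0$, it is a multiple of
$\xi_{a^{-1}}$. By Lemma \ref{sec}, the products $\xi_{a\alpha}\xi_{a^{-1}}$
for general $a\in\Sigma$ therefore vanish on $V$ and span the space on the
right. By continuity their span contains the products for all $a\in\Sigma$,
including $\xi\xi_\alpha$. \qed

\section{Proof of theorem 2}

An element $Q\in\sym^2T$ defines a deformation $(P_t,\Xi_t)$ over
$\bC[t]/(t^2)$. By the heat equation, $\Xi_t$ has local equation
$\xi+t\,Q\xi$, up to a universal constant which we ignore. The partial
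derivatives of the Pfaffian are the submaximal Pfaffians. Therefore $Q\xi$
vanishes on the scheme $V$ if and only if $\Xi_t$ is locally defined by
\begin{equation}\label{defpf}
\Pf(\phi+t\dot\phi)=0
\end{equation}
for some skew-symmetric $\dot\phi$. This condition holds if $Q$ comes from a
deformation of $C$. Conversely, assume that it holds. We show that $\cH$
deforms, and then that the Abel--Prym curve deforms.

\begin{lem}
The sheaf $\cH$ extends to a coherent sheaf on $P_t$, flat over
$\bC[t]/(t^2)$.
\end{lem}

\begin{proof}
The determinant $\cO_U(\Xi)$ of $\cH|_U$ extends to $U_t\subset\Xi_t$. So the
obstruction to extending the vector bundle $\cH|_U$ to $U_t$ is a class
$o\in H^2(U,\cE)$.

By Theorem \ref{thm3} and Lemma \ref{tri}, the depth of $\cE$ along $V$ is at
least $3$. Hence $H^3_V(\Xi,\cE)=H^0(\Xi,R^2j_*(\cE|_U))$, where
$j:U\to\Xi$ is the inclusion. Since $H^2(\Xi,\cE)=0$ by Lemma \ref{van}, the
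local cohomology sequence gives an injection
$$
H^2(U,\cE)\hookrightarrow H^0(\Xi,R^2j_*(\cE|_U)).
$$
By \eqref{defpf}, near each point of $V$ the cokernel of $\phi+t\dot\phi$
provides an extension of $\cH|_U$. So the image of $o$ is zero, and $o=0$.

Let $\cH_t$ be an extension on $U_t$. The depth of $\cH$ along $V$ is $5$, so
$j_*(\cH|_U)=\cH$ and $R^1j_*(\cH|_U)=0$. Thus $j_*\cH_t$ is the required flat
extension.
\end{proof}

Apply the inverse Fourier transform, relative to $\bC[t]/(t^2)$, to this
sheaf. After a shift we get a complex on $\hP_t$ whose derived restriction to
$\hP$ is the sheaf $i_*M$ of Lemma \ref{indec}. This complex is therefore a
flat deformation of $i_*M$. It is locally generated by one element, so its
support is a flat deformation of $i(\tC)$ in $\hP_t\cong P_t$.

Let $\zeta\in H^1(\tC,T_{\tC})$ be the Kodaira--Spencer class of this
deformation. Then $\zeta$ and $Q\in T\otimes H^1(\cO_P)$ have the same image
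in $T\otimes H^1(\cO_{\tC})$. We contract with $\omega_1\in T^*$ and pair with
$\omega_2\in T^*$. The class of $i(\tC)$ is twice the minimal class, so we
find
$$
\langle\zeta,\pi^*(\omega_1\omega_2)\rangle=c\,Q(\omega_1,\omega_2)
\qquad\forall\,\omega_1,\omega_2\in H^0(C,\omega\eta),
$$
with a constant $c\neq 0$. Hence $Q$ annihilates $I_2$, that is,
$Q\in H^1(T_C)$. This proves the exactness.

The value of $Q\xi$ at $L\in V$ is the pairing of $Q$ with the quadratic term
of $\xi$ at $L$. If $V$ is reduced, these quadratic terms therefore have the
same annihilator as $I_2$, and so they span $I_2$. \qed

\section{Proof of theorem 1}

\subsection{Donagi's relation}

We recall the relation in the form that we need. Put $\eta_3=\eta_1\eta_2$.
For $k=1,2,3$, let $\tC_k$ be the cover defined by $\eta_k$, and let
$(P_k,\Xi_k)$ be its Prym variety, with tangent space $T_k$. The curve
$D=\tC_1\times_C\tC_2$ is an \'etale double cover of each $\tC_k$. This cover
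is defined by the pull-back $\mu_k$ of $\eta_l$, for $l\neq k$. As the Weil
pairing is trivial, $\mu_k$ is a point of order $2$ of $P_k$.

Choose a theta characteristic $\kappa$ on $C$ such that $\kappa$ and the three
$\kappa\eta_k$ are even. We take its pull-backs as origins on all the
varieties below. Then $\Xi_k$ and its translate by $\mu_k$ are even symmetric
divisors, as one sees by deforming to a curve without vanishing thetanulls.
For $k=1,2$, we may thus choose a period matrix $\tau_k$ for which $\Xi_k$ is
Riemann's theta divisor and $\mu_k=(\frac12,0,\dots,0)$. By the addition
formula,
\begin{equation}\label{add}
\theta(\tau_k,z)\,\theta(\tau_k,z+\mu_k)=
\sum_\epsilon u_\epsilon(\tau_k,0)\,u_\epsilon(\tau_k,z).
\end{equation}

For $k=1,2$, let $P_{k3}$ be the Prym variety of $D\to\tC_{3-k}$, with theta
function $\xi_{k3}$. Let $\theta_D$ be the theta function of $JD$. We use the
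following results of Mumford \cite{M2}. Equalities of theta functions are
understood up to a non-zero constant times the exponential of a quadratic
form.
\begin{itemize}
\item The restriction of $\theta_D$ to $P_{k3}$ is $\xi_{k3}^2$.
\item The pull-back of the theta divisor of $JD$ to $J\tC_k$, for $k=1,2,3$,
is the sum of the theta divisor and its translate by $\mu_k$. Hence
$\xi_{k3}$ cuts out on $P_k$ and on $P_3$ the sum of the Prym theta divisor
and its translate by $\mu_k$, resp.\ $\mu_3$.
\item The quotients $P_k/\mu_k$ and $P_3/\mu_3$ are complementary abelian
subvarieties of $P_{k3}$, of type $(1,2,\dots,2)$.
\end{itemize}
By \eqref{add}, the $u_\epsilon(\tau_k,\cdot)$ form a canonical basis, in the
sense of Heisenberg groups, of the theta functions on $P_k/\mu_k$. The
function $\xi_{k3}$ defines a Heisenberg-invariant, hence perfect, pairing.
Therefore
\begin{equation}\label{glue}
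\theta_D(y_k+y)=
\Big(\sum_\epsilon u_\epsilon(\tau_k,y_k)\,w^{(k)}_\epsilon(y)\Big)^2,
\qquad y_k\in T_k,\ y\in T_3,
\end{equation}
where $(w^{(k)}_\epsilon)$ is a canonical basis of the theta functions on
$P_3/\mu_3$.

The group $Sp(2p-2,\mathbb Z)$, acting on the last $p-1$ pairs of a symplectic
basis, transforms the $u_\epsilon$ like the second order theta functions in
dimension $p-1$. It thus acts transitively on canonical bases up to scalars.
\emph{We normalize $\tau_2$ so that $w^{(1)}=w^{(2)}$.}

Setting $y_k=0$ in \eqref{glue} now gives $\beta(\tau_1)=\beta(\tau_2)$. The
normalization is a discrete condition, so it persists when $C$ is deformed.
Hence the Kuranishi space of $C$ maps to $\cD_p$. By Lemma \ref{normal}, this
map is an immersion. To prove the theorem it is enough to show that
\begin{equation}\label{goal}
\dim T_{(\tau_1,\tau_2)}\cD_p\leq 3g-3=3p .
\end{equation}

\subsection{The tangent space to $\cD_p$}

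Let $(Q_1,Q_2)\in\sym^2T_1\oplus\sym^2T_2$ be tangent to $\cD_p$. Write
$u(\tau_1,0)=\lambda\,u(\tau_2,0)$. By the heat equation,
$$
(Q_1u)(\tau_1,0)-\lambda\,(Q_2u)(\tau_2,0)\in\bC\cdot u(\tau_1,0).
$$
Pair this with $w^{(1)}(y)$ and use \eqref{glue}. Since the $u_\epsilon$ are
even functions, we find that
\begin{equation}\label{const}
(Q_1-Q_2)\log\theta_D(y)\quad\text{is independent of }y\in T_3 .
\end{equation}

We now write $\tC,P,\Xi,\mu$ for $\tC_3,P_3,\Xi_3,\mu_3$. Put
$N=\omega_{\tC}\otimes\mu$, so that
$$
H^0(\tC,N)=H^0(\omega\eta_1)\oplus H^0(\omega\eta_2)=T_1^*\oplus T_2^* .
$$
This is the eigenspace decomposition for a lift of $\sigma$ to $N$. Let
$\Delta$ and $\Delta_\sigma$ be the graphs of the identity and of $\sigma$ in
$\tC^2$.

For $L\in P\setminus\Xi$, the Szeg\H o kernel $S_L$ is the unique section of
$(L\boxtimes\omega_{\tC}L^{-1})(\Delta)$ with residue $1$. If $\tilde\theta$
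is the theta function of $\tC$ and $E$ is its prime form, then, up to sign
conventions,
\begin{equation}\label{szego}
S_L(x,x')=\frac{\tilde\theta(L(x'-x))}{\tilde\theta(L)\,E(x,x')}.
\end{equation}
For general $L\in P$ we define
$$
\Omega_L(x,x')=S_L(x,x')\,S_{L\mu}(x',x)\in
H^0\big(\tC^2,(N\boxtimes N)(2\Delta)\big),
$$
and we denote by $\Omega_L^t$ its transpose.

\begin{lem}\label{hess}
For general $L,L'\in P$, the difference
$(\Omega_L+\Omega_L^t)-(\Omega_{L'}+\Omega_{L'}^t)$ is holomorphic, lies in
$\sym^2T_1^*\oplus\sym^2T_2^*$, and is annihilated by $(Q_1,-Q_2)$.
\end{lem}

\begin{proof}
Let $z$ be the pull-back of $L$ to $D$. By Fay's formula
\cite[Corollary 2.12]{F}, the Hessian of $\log\theta_D$ at $z$, viewed as a
bidifferential on $D$, is $-S_z(x,x')S_z(x',x)$ plus a term independent of
$z$. By uniqueness, $S_z$ is the pull-back of $\frac12(S_L+S_{L\mu})$.

The restriction of the Hessian to $T_1\oplus T_2$ is its part which is
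anti-invariant in both variables under the involution of $D\to\tC$. This part
is $-\frac14(\Omega_L+\Omega_L^t)$, plus a term independent of $L$. It has no
component in $T_1^*\otimes T_2^*$, because $\theta_D$ and $z$ are invariant
under the automorphism of $JD$ induced by this involution composed with $-1$
and with a lift of $\sigma$, which acts by opposite signs on $T_1$ and $T_2$.
The last assertion is \eqref{const}.
\end{proof}

\begin{lem}\label{span}
The $\Omega_L$ span a space $\mathcal B$ of dimension $2p^2-4p+1$.
\end{lem}

\begin{proof}
The dimension of $\mathcal B$ equals that of the span of the functions
$L\mapsto\Omega_L(x,x')$ on $P$, for general $(x,x')$. On $P$ we have
$\tilde\theta=\xi^2$. The numerator of \eqref{szego} is a non-zero section of
$\cO(2\Xi)\otimes a$, where $a=(\cL_x\cL_{x'}^{-1})^{\pm1}$ is a general point
of $\Sigma$. It vanishes on $\Xi$, where $h^0(L)\geq 2$. So it is a multiple
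of $\xi\xi_a$. Consequently the function $L\mapsto\Omega_L(x,x')$ is a
non-zero multiple of
$$
\frac{\xi_a\,\xi_{a^{-1}\mu}}{\xi\,\xi_\mu}.
$$
Here we view $\mu$ in $\hP$. It has order $2$, so it does not lie on $\Sigma$.
The lemma follows from Theorem \ref{thm3}.
\end{proof}

\begin{lem}\label{anti}
The antisymmetric elements of $\mathcal B$ form a space of dimension at most
$p^2-2p$.
\end{lem}

\begin{proof}
Every $\Omega\in\mathcal B$ satisfies
\begin{equation}\label{props}
\Omega(\sigma x',\sigma x)=\Omega(x,x'),\qquad\Omega|_{\Delta_\sigma}=0 .
\end{equation}
It suffices to check this for $\Omega_L$. Since
$\sigma^*L\cong\omega_{\tC}L^{-1}$, and likewise for $L\mu$, the uniqueness of
Szeg\H o kernels gives the first identity up to a scalar. The scalar is $1$,
by the double pole along $\Delta$. The second identity follows from
\eqref{szego}, because $h^0(L(\sigma x-x))$ is odd.

Suppose that $\Omega$ is antisymmetric. By \eqref{props} it is anti-invariant
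under $\sigma\times\sigma$. It has at most a simple pole along $\Delta$, and
its residue is an anti-invariant $1$-form on $\tC$. Such forms make up a space
of dimension $p$.

If the residue is zero, then $\Omega$ lies in the anti-invariant part
$T_1^*\otimes T_2^*$ of $\Lambda^2H^0(N)$. Its vanishing on $\Delta_\sigma$
means that it is in the kernel of the multiplication map
$$
H^0(\omega\eta_1)\otimes H^0(\omega\eta_2)\lra H^0(\omega^2\eta_3).
$$
This map is the anti-invariant part of $\sym^2H^0(N)\to H^0(N^2)$, so it is
surjective by Lemma \ref{normal}. Its kernel has dimension $p^2-3p$. Adding
$p$ gives the bound.
\end{proof}

By Lemmas \ref{span} and \ref{anti}, the sections $\Omega_L+\Omega_L^t$ span a
space of dimension at least $p^2-2p+1$. Their differences therefore span a
space of dimension at least $p^2-2p$. By Lemma \ref{hess}, this space is
contained in $\sym^2T_1^*\oplus\sym^2T_2^*$ and is annihilated by
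$(Q_1,-Q_2)$. Hence
$$
\dim T_{(\tau_1,\tau_2)}\cD_p\leq p(p+1)-(p^2-2p)=3p .
$$
This is \eqref{goal}, and Theorem \ref{thm1} is proved. \qed

\end{document}
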